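\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hess}{\mathrm{Hess}}

\title{Flat manifolds as minimal submanifolds of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

This paper deals with the problem of deciding which closed flat manifolds can be immersed isometrically and minimally in a round sphere, and with the way the answer depends on the holonomy group.

Let $M=\Gamma\backslash\R^n$ be a closed flat manifold, $n\ge 2$. By Bieberbach's theorem, the translations in $\Gamma$ form a lattice $\Lambda$, and the linear parts form a finite group $H\subseteq \mathrm{O}(n)$, the holonomy group. Thus $M$ is the quotient of the torus $T=\R^n/\Lambda$ by a free action of $H$,
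$$\gamma_\sigma(x)=\sigma x+b_\sigma\qquad(\sigma\in H).$$
Let $\Lambda^*=\{\xi:\xi\cdot\Lambda\subseteq 2\pi\Z\}$ be the dual lattice. We call $M$ \textit{rational} if the Gram matrix of $\Lambda$ is a real multiple of a rational matrix. We call $M$ \textit{immersible} if it admits a minimal isometric immersion in a round sphere of some radius and dimension.

Minimal surfaces of constant curvature in spheres were classified by Calabi \cite{ca}, Kenmotsu \cite{ke} and Bryant \cite{br}. It follows from their work that a closed flat surface is immersible precisely when it is a rational torus. In higher dimension and positive curvature, the theory was founded by do Carmo and Wallach \cite{dw}, and the passage to finite quotients was studied by DeTurck and Ziller \cite{dz}. In the flat case, Moore \cite{mo} showed that codimension $n-1$ yields only the Clifford torus.

In arbitrary codimension, the most complete results are those of L\"u, Wang and Xie \cite{lwx1}, \cite{lwx2}, and concern tori. They prove that $T$ is immersible if and only if the identity is a positive combination of tensors $\xi\otimes\xi$, with the $\xi\in\Lambda^*$ all of one length. They also prove that every rational torus is immersible, and that so are certain irrational ones when $n\ge3$.

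This leaves the flat manifolds with nontrivial holonomy, which make up nine of the ten diffeomorphism types in dimension three \cite[\S 3.5]{wo}. For these one cannot use orbits of translation groups, as one does for tori. We know of no earlier immersible example, and of no earlier topological obstruction for $n\ge 3$. Our first result settles the three-dimensional case, metric by metric. It involves a parity condition.

\begin{defn}
An element $\sigma\in H$ of order two is \textit{balanced} if there are $\xi,\xi'\in\Lambda^*$ such that
$$|\xi|=|\xi'|,\qquad \sigma(\xi-\xi')=\xi-\xi',\qquad e^{i(\xi-\xi')\cdot b_\sigma}=-1.$$
\end{defn}

A change of origin alters $b_\sigma$ by an element of $(1-\sigma)\R^n$, and so does not affect this condition.

\begin{thm}\label{thm:three}
Let $M$ be a closed flat three-manifold other than a torus. Then $M$ is immersible if and only if it is rational and its holonomy group is generated by one balanced reflection.
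\end{thm}

\begin{cor}\label{cor:three}
Exactly three of the ten closed flat three-manifolds carry an immersible flat metric, namely those with first Betti number $b_1\ge2$. In particular, an orientable closed flat three-manifold which is minimal in a sphere is a torus, whatever the codimension.
\end{cor}

Part of this holds in every dimension.

\begin{thm}\label{thm:involution}
Let $M$ be a closed flat manifold.
\begin{description}
\item[i)] If $M$ is immersible, then every element of order two in $H$ is balanced, and fixes a subspace of dimension at least two.
\item[ii)] If $M$ is rational and $H=\{1,\sigma\}$ with $\sigma$ balanced, then $M$ is immersible.
\end{description}
\end{thm}

Recall that the generalized Hantzsche--Wendt manifolds are the closed flat $n$-manifolds with holonomy group $(\Z/2)^{n-1}$ \cite{rs}.

\begin{cor}\label{cor:involution}
No flat metric on a generalized Hantzsche--Wendt manifold is immersible. A closed flat manifold with holonomy of order two carries an immersible flat metric if and only if $b_1\ge2$.
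\end{cor}

One might now expect large holonomy groups to be excluded altogether. On the contrary, for rational metrics every obstruction disappears when two dimensions are added.

\begin{thm}\label{thm:stable}
For every rational closed flat manifold $M$ there is a flat two-torus $T'$ such that the Riemannian product $M\times T'$ has a minimal isometric embedding in a round sphere.
\end{thm}

Every closed flat manifold carries a rational flat metric, as one sees by averaging over $H$, and every finite group is the holonomy group of one \cite{ak}. Hence:

\begin{cor}
Every finite group is the holonomy group of a closed, flat, embedded minimal submanifold of a round sphere.
\end{cor}

We shall also exhibit an immersible six-manifold with $b_1=0$, so that the criterion in Corollary \ref{cor:three} does not extend to all dimensions. We do not obtain a full classification for $n\ge4$, and we do not know whether a single circle would suffice in Theorem \ref{thm:stable}.

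All the proofs rest on one mechanism, which may be put informally as follows.

\bigskip
\noindent\textit{The holonomy ties together the Fourier coefficients of an immersion at the two ends of certain chords of a sphere. An immersion exists when each such chord can be cancelled against parallel chords of the same length.}
\bigskip

The chord equations for tori, and the use of linear independence to analyse them, come from \cite{lwx1}, \cite{lwx2}. We obtain obstructions by selecting an extremal chord; for rotations of order three, extremality refers to an ordering of $\R/2\pi\Q$. We obtain immersions by pushing a positive definite kernel on $T$ down to $M$, after arranging that its cross terms vanish. The sums of roots of unity used for this in section 6 are of the kind employed by Ross and Thomas for Bergman kernels on orbifolds \cite{rt}.

\section{Fourier and crystallographic preliminaries.}

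We shall write $h=|H|$, and let $I$ denote the identity tensor.

\begin{lem}\label{lem:character}
For each $\sigma\neq1$ in $H$ there is $\xi_\sigma\in\Lambda^*$, fixed by $\sigma$, such that $e^{i\xi_\sigma\cdot b_\sigma}$ is an $h$-th root of unity different from $1$.
\end{lem}

\noindent\textit{Proof.} Since $\gamma_\sigma$ has no fixed point, $b_\sigma$ is not in the closed subgroup $(1-\sigma)T$. Choose a character $e^{i\xi_\sigma\cdot x}$ which is trivial on this subgroup but not at $b_\sigma$. Then $\sigma\xi_\sigma=\xi_\sigma$. Composition with $\gamma_\sigma$ multiplies the character by $e^{i\xi_\sigma\cdot b_\sigma}$, and $\gamma_\sigma^h$ is the identity of $T$. \qed

\bigskip

We shall use Takahashi's theorem \cite{ta}: an isometric immersion $F:M\to\R^N$ is a minimal immersion in a sphere centred at the origin if and only if $\Delta F=-\lambda F$ for some constant $\lambda>0$.

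Suppose that $F$ is such an immersion. Its lift to $T$ has the form
$$F(x)=\sum_{\xi\in\Xi}a_\xi\,e^{i\xi\cdot x},\qquad a_\xi\in\C^N\setminus\{0\},\qquad a_{-\xi}=\overline{a_\xi},$$
where $\Xi=-\Xi$ is a finite subset of $\Lambda^*$ lying on the sphere $|\xi|^2=\lambda$.

Given $\eta\neq0$, a \textit{chord of} $\eta$ is an ordered pair $(\xi,\xi')\in\Xi^2$ with $\xi-\xi'=\eta$. Its \textit{weight} is the Hermitian product $\langle a_\xi,a_{\xi'}\rangle$, taken linear in the first variable. Its \textit{midpoint} is $\beta=(\xi+\xi')/2$. Thus
$$\beta\cdot\eta=0,\qquad|\beta|^2=\lambda-|\eta|^2/4,$$
and a chord of $\eta$ is determined by its midpoint.

\begin{lem}\label{lem:chords}
\mbox{}
\begin{description}
\item[i)] $\sum_\xi|a_\xi|^2\,\xi\otimes\xi=I$. In particular, $\Xi$ spans $\R^n$.
\item[ii)] Summing over the chords of any $\eta\ne0$, we have
$$\sum\langle a_\xi,a_{\xi'}\rangle=0,\qquad\sum\langle a_\xi,a_{\xi'}\rangle\,\beta\otimes\beta=0.$$
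\item[iii)] If $(\xi,\xi')$ is a chord of $\eta$, then so is $(-\xi',-\xi)$. The two have the same weight and opposite midpoints.
\item[iv)] $\Xi$ is $H$-invariant, and $\langle a_\xi,a_{\sigma^{-1}\xi}\rangle=e^{-i\xi\cdot b_\sigma}|a_\xi|^2\neq0$ for $\xi\in\Xi$ and $\sigma\in H$.
\end{description}
\end{lem}

\noindent\textit{Proof.} For $v\in\R^n$, the functions
\begin{align*}
|F|^2&=\sum_{\xi,\xi'}\langle a_\xi,a_{\xi'}\rangle\,e^{i(\xi-\xi')\cdot x},\\
|\partial_vF|^2&=\sum_{\xi,\xi'}\langle a_\xi,a_{\xi'}\rangle\,(\xi\cdot v)(\xi'\cdot v)\,e^{i(\xi-\xi')\cdot x}
\end{align*}
are constant, and the second equals $|v|^2$. Its constant term gives i). For ii), take the coefficients of $e^{i\eta\cdot x}$. The midpoints lie in $\eta^\perp$, and for $v\in\eta^\perp$ we have $\xi\cdot v=\xi'\cdot v=\beta\cdot v$. Statement iii) follows from $a_{-\xi}=\overline{a_\xi}$. Finally, $F\circ\gamma_\sigma=F$ gives $a_{\sigma^{-1}\xi}=e^{i\xi\cdot b_\sigma}a_\xi$, whence iv). \qed

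\begin{lem}\label{lem:lines}
Let $n=3$. If the midpoints of the chords of $\eta$ are nonzero and lie on at most three lines through the origin, then all these chords have weight zero.
\end{lem}

\noindent\textit{Proof.} The midpoints have a common length. By Lemma \ref{lem:chords} iii), each line that occurs carries exactly two of them, with equal weights. The tensor squares of three or fewer pairwise non-proportional vectors in the plane $\eta^\perp$ are linearly independent. Now apply the second identity in Lemma \ref{lem:chords} ii). \qed

\bigskip

We shall also use two standard facts on convexity in finite dimension. If $D$ is dense in $X$, then the convex hull of $D$ contains the relative interior of the convex hull of $X$. If $X$ is compact, that relative interior contains the barycentre of any probability measure with support $X$.

\section{The obstruction carried by an involution.}

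Let $\sigma\in H$ have order two, let $V_\pm$ be its eigenspaces, and write $\xi=\xi_++\xi_-$ accordingly. Move the origin so that $b_\sigma$ is represented by a vector $b\in V_+$. The square of $x\mapsto\sigma x+b$ is translation by $2b$, so $2b\in\Lambda$. Therefore
$$\chi(\xi)=e^{i\xi\cdot b}=e^{i\xi_+\cdot b}$$
is a homomorphism $\Lambda^*\to\{\pm1\}$. In these terms, $\sigma$ is balanced exactly when $\chi$ takes opposite values at two vectors with the same length and the same component in $V_-$.

\begin{lem}\label{lem:dimension}
If $\sigma$ is balanced, then $\dim V_+\ge2$.
\end{lem}

\noindent\textit{Proof.} Two vectors as above satisfy $|\xi_+|=|\xi'_+|$. If $\dim V_+\le1$, then $\xi'_+=\pm\xi_+$, and so $\chi(\xi')=\chi(\xi)$. \qed

\begin{prop}\label{prop:extremal}
Suppose that $M$ is immersible, with $F$ and $\Xi$ as in section 2. Let $\tau$ have maximal length among the $\xi_-$, $\xi\in\Xi$, and set $\Xi_\tau=\{\xi\in\Xi:\xi_-=\tau\}$. Then $\tau\ne0$, the chords of $2\tau$ are the pairs $(\xi,\sigma\xi)$ with $\xi\in\Xi_\tau$, and $\chi$ takes both signs on $\Xi_\tau$.
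\end{prop}

\noindent\textit{Proof.} We have $\tau\neq0$ because $\Xi$ spans $\R^n$. A chord $(\xi,\xi')$ of $2\tau$ satisfies $\xi_+=\xi'_+$ and $\xi_--\xi'_-=2\tau$. Since $\xi_-$ and $\xi'_-$ have length at most $|\tau|$, this forces $\xi_-=\tau=-\xi'_-$. Conversely, each $\xi\in\Xi_\tau$ gives such a chord. Parts ii) and iv) of Lemma \ref{lem:chords} now yield
$$\sum_{\xi\in\Xi_\tau}\chi(\xi)\,|a_\xi|^2=0.$$
The sum is nonempty and its terms are nonzero, so both signs occur. \qed

\bigskip

Proposition \ref{prop:extremal} and Lemma \ref{lem:dimension} prove Theorem \ref{thm:involution} i).

\section{Rotations of order three.}

A rotation of order three produces chords of length $\sqrt3$ times the distance from the axis. Many other chords may have this length, so the previous argument does not apply. We shall instead maximize an angle.

\begin{prop}\label{prop:orderthree}
If $n=3$ and $H$ contains a rotation of order three, then $M$ is not immersible.
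\end{prop}

\noindent\textit{Proof.} Suppose otherwise. Identify $\R^3$ with $\C\times\R$ so that the rotation is $\sigma(\zeta,t)=(\omega\zeta,t)$, where $\omega=e^{2\pi i/3}$. Let $Y\subset\C$ be the set of nonzero first components of elements of $\Xi$. It is finite and nonempty.

The projection onto $\C$ is $1-\frac13(1+\sigma+\sigma^2)$, so it maps $\Lambda^*$ onto a lattice in $\C$ stable under multiplication by $\omega$. The rational span of this lattice is a line over $\Q(\omega)$. Hence the ratio of any two elements of $Y$ lies in $\Q(\omega)$.

For $\zeta\neq0$, let $[\zeta]$ be the class of $\arg\zeta$ in the $\Q$-vector space $\R/2\pi\Q$. The classes of the elements of $Y$ span a finite dimensional subspace, which we order lexicographically with respect to some basis. Choose $\xi=(\zeta,t)\in\Xi$ with $\zeta\in Y$ so that $[\zeta]$ is maximal and, subject to this, $|\zeta|$ is maximal. Set
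$$\eta=\xi-\sigma\xi=\big((1-\omega)\zeta,0\big).$$

Consider any chord of $\eta$, and let $\zeta_1,\zeta_2$ be the first components of its ends. The second components agree, so $|\zeta_1|=|\zeta_2|\neq0$. Then $(\zeta_1-\zeta_2)^2/(\zeta_1\zeta_2)$ is a negative real number. Since $\zeta_1-\zeta_2=(1-\omega)\zeta$ and $[1-\omega]=0$, we obtain
$$2\,[\zeta]=[\zeta_1]+[\zeta_2].$$
By the choice of $\xi$, it follows that $[\zeta_1]=[\zeta_2]=[\zeta]$ and $|\zeta_1|\le|\zeta|$.

Thus $\zeta_2/\zeta_1$ is a root of unity in $\Q(\omega)$, that is, a sixth root of unity. It is different from $1$, and therefore
$$\sqrt3\,|\zeta|=|\zeta_1-\zeta_2|=c\,|\zeta_1|,\qquad c\in\{1,\sqrt3,2\}.$$
The value $c=1$ is excluded by $|\zeta_1|\le|\zeta|$. If $c=\sqrt3$, the first component of the midpoint has modulus $|\zeta|/2$. If $c=2$, it is zero.

Now the midpoints lie in the plane $\eta^\perp$, which contains the axis of $\sigma$, on the circle of squared radius $\lambda-\frac34|\zeta|^2>0$. The points of this circle at distance $|\zeta|/2$ or $0$ from the axis lie on at most three lines through the origin. By Lemma \ref{lem:lines}, the chord $(\xi,\sigma\xi)$ has weight zero. This contradicts Lemma \ref{lem:chords} iv). \qed

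\section{Pushing a kernel down to the quotient.}

To a finitely supported probability measure $w$ on $\Lambda^*$ we associate a kernel and a second moment,
$$k_w(x)=\sum_\xi w(\xi)\,e^{i\xi\cdot x},\qquad Q(w)=\sum_\xi w(\xi)\,\xi\otimes\xi.$$
The action of $H$ will enter through the set of displacements
$$Z=\{x-\gamma_\sigma(x)\,:\,x\in T,\ \sigma\neq1\}\subseteq T.$$

\begin{prop}\label{prop:descent}
Suppose that $w$ is supported on a sphere $|\xi|^2=\lambda>0$, that $Q(w)=cI$, and that the Hessian of $k_w$ vanishes at every point of $Z$. Then the map $F$ with complex components
\begin{equation}\label{eqn:descent}
F_\xi(x)=\sqrt{\frac{w(\xi)}{ch}}\;\sum_{\sigma\in H}e^{i\xi\cdot\gamma_\sigma(x)}\qquad(\xi\in\mathrm{supp}\,w)
\end{equation}
is a minimal isometric immersion of $M$ in a round sphere.
\end{prop}

\noindent\textit{Proof.} The map $F$ is $H$-invariant, and $\Delta F=-\lambda F$. For $v\in\R^n$,
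$$|\partial_vF(x)|^2=-\frac1{ch}\sum_{\sigma,\sigma'\in H}(\Hess\,k_w)_{\gamma_\sigma(x)-\gamma_{\sigma'}(x)}(\sigma v,\sigma'v).$$
When $\sigma\neq\sigma'$, the Hessian is evaluated at a point of $Z$ and vanishes. Each of the $h$ remaining terms in the sum equals $-c|v|^2$. Hence $F$ is isometric, and Takahashi's theorem applies. \qed

\bigskip

\noindent\textit{Proof of Theorem \ref{thm:involution} ii).} We keep the notation of section 3, and rescale so that the scalar product is rational on $\Lambda^*$. Let $\xi^0,\xi^1$ be two vectors showing that $\sigma$ is balanced. Let $\alpha$ be the reflection in the hyperplane orthogonal to $\xi^0-\xi^1$. It preserves $\Q\Lambda^*$, fixes $V_-$ pointwise, and maps $\xi^0$ to $\xi^1$.

Let $A$ be the ring of rationals with odd denominator, and put $L=A\Lambda^*$. Fix $m\ge1$ with $2^m\alpha(L)\subseteq2L$. For $U=\R^n$ or $U=V_+$, let $\mathrm{SO}(U)$ act trivially on $U^\perp$, and set
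$$D_U=\{g\in\mathrm{SO}(U)\,:\,(g-1)L\subseteq2^mL\}.$$

We claim that $D_U$ is dense in $\mathrm{SO}(U)$. The Lie algebra $\mathfrak{so}(U)$ is defined over $\Q$, and $2^mA$ is dense in $\R$. Hence the $X\in\mathfrak{so}(U)$ with $XL\subseteq2^mL$ are dense in $\mathfrak{so}(U)$. For such an $X$ the map $1-X$ is invertible on $L$, so the Cayley transform $(1-X)^{-1}(1+X)$ lies in $D_U$. Since Cayley transforms are dense in $\mathrm{SO}(U)$, the claim follows.

By the convexity facts of section 2, some finitely supported probability measure $\mu_U$ on $D_U$ gives the map $g\mapsto(g,g\otimes g)$ the same average as Haar measure. We have $\dim U\ge2$ by Lemma \ref{lem:dimension}, so that
\begin{equation}\label{eqn:design}
\int gv\,d\mu_U=0,\qquad\int gv\otimes gv\,d\mu_U=\frac{|v|^2}{\dim U}\,I_U\qquad(v\in U).
\end{equation}

Now choose, independently, $g$ with law $\mu_{\R^n}$, $\epsilon$ uniformly in $\{0,1\}$, and $g'$ with law $\mu_{V_+}$. Put
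$$\xi=g'\,\alpha^\epsilon\,g\,\xi^0.$$
By the choice of $m$, we have $\xi\in\xi^\epsilon+2L$. Take an odd integer $r$ such that $r\xi$ always lies in $\Lambda^*$. Then $r\xi\in\xi^\epsilon+2\Lambda^*$, and so
$$\chi(r\xi)=(-1)^\epsilon\chi(\xi^0).$$

Let $w$ be the law of $r\xi$. It is supported on a sphere. By (\ref{eqn:design}), the second moment of $g\xi^0$ is a multiple of $I$. This is unchanged by the independent orthogonal map $g'\alpha^\epsilon$, so $Q(w)$ is a multiple of $I$.

Every point of $Z$ has the form $v-b$ with $v\in V_-$. There,
$$(\Hess\,k_w)_{v-b}=-r^2\chi(\xi^0)\;\mathbb{E}\left[(-1)^\epsilon\,e^{ir\xi_-\cdot v}\,\xi\otimes\xi\right].$$
Both $\xi_-$ and $|\xi_+|$ depend only on $g$. By (\ref{eqn:design}), averaging over $g'$ replaces $\xi\otimes\xi$ by
$$\frac{|\xi_+|^2}{\dim V_+}\,I_{V_+}+\xi_-\otimes\xi_-,$$
which does not depend on $\epsilon$. Averaging over $\epsilon$ therefore gives zero, and Proposition \ref{prop:descent} applies. \qed

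\bigskip

\noindent\textit{Proof of Corollary \ref{cor:involution}.} Suppose $H\cong(\Z/2)^{n-1}$. In a suitable orthonormal basis, $H$ has index two in the group of diagonal sign matrices. It omits some coordinate reflection $s$, since these generate that group. It also omits $-1$, by Lemma \ref{lem:character}. Hence $-s\in H$. The fixed space of $-s$ is a line, so Theorem \ref{thm:involution} i) rules out every flat metric.

Suppose next that $H=\{1,\sigma\}$, so that $b_1=\dim V_+$. The condition $b_1\ge2$ is necessary by Theorem \ref{thm:involution} i). If it holds, take $\xi_\sigma$ as in Lemma \ref{lem:character}, and $\zeta\in\Lambda^*\cap V_+$ linearly independent from $\xi_\sigma$. Choose a positive definite rational scalar product on $\Q\Lambda^*$ for which $V_+\perp V_-$ and $|\zeta|=|\zeta+\xi_\sigma|$. Its dual is a rational flat metric on $M$ for which $\sigma$ is balanced, and Theorem \ref{thm:involution} ii) applies. \qed

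\begin{exmp}
The parity condition can fail for rational metrics with arbitrarily large $b_1$. Take $\Lambda^*=\Z^n$ with the standard product, $\sigma=\mathrm{diag}(1,\ldots,1,-1)$ and $b=(\pi,\ldots,\pi,0)$. Then $\chi(\xi)=(-1)^{|\xi_+|^2}$, so $\sigma$ is not balanced and $M$ is not immersible.
\end{exmp}

\begin{exmp}
The ellipse $8p^2+q^2=561$ contains the following points, to which we attach masses $c$:
$$\begin{array}{c|cc|cc}
(p,q)&(2,23)&(8,7)&(5,19)&(7,13)\\ \hline
c&463/960&497/960&223/384&161/384
\end{array}$$
Let $G_0,G_1:\R^2\to\C^4$ have the components $\sqrt{c/2}\;e^{i(py_1\pm qy_2)}$, with $p$ even for $G_0$ and odd for $G_1$. Both maps have norm one. Both induce the metric $\frac{561}{16}dy_1^2+\frac{561}{2}dy_2^2$, for which $\Delta G_j=-2G_j$. Hence
$$F(y,z)=\big(\cos z\;G_0(y),\ \sin z\;G_1(y)\big)$$
is a flat minimal immersion of $(\R/2\pi\Z)^3$ in $S^{15}$. It is invariant under
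$$(y_1,y_2,z)\mapsto(y_1+\pi,y_2,-z),\qquad(y_1,y_2,z)\mapsto(y_1,y_2+\pi,z+\pi).$$
The quotient by the first map is the product of a Klein bottle and a circle. The quotient by both is the other non-orientable flat three-manifold with $b_1=2$.
\end{exmp}

\begin{exmp}
Keep the metric just found on $E=(\R/2\pi\Z)^2$, and let $w$ give mass $c/8$ to each point $(\pm p,\pm q)$. Its parts with $p$ even and with $p$ odd have the same moments up to order two. So $k_w$ and its first and second derivatives vanish at $b=(\pi,0)$.

Let $(\Z/2)^2$ act on $E^3$ by sending $(x_1,x_2,x_3)$ to
$$(x_1+b,\,b-x_2,\,-x_3),\quad(-x_1,\,x_2+b,\,b-x_3),\quad(b-x_1,\,-x_2,\,x_3+b).$$
Each of these maps translates one factor by $b$. Hence the action is free, and the kernel $k_w(x_1)k_w(x_2)k_w(x_3)$ of the product measure satisfies the hypotheses of Proposition \ref{prop:descent}. The quotient is an immersible six-manifold with $b_1=0$.
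\end{exmp}

\section{Stabilization by a two-torus.}

Lemma \ref{lem:character} makes it easy to write down kernels vanishing on $Z$, but their frequencies have different lengths. The extra torus will make up the differences. This requires an arithmetic fact.

\begin{lem}\label{lem:field}
Let $\rho_0,\ldots,\rho_s$ be positive rational numbers. There are an imaginary quadratic field $K\subset\C$ and elements $\eta_j\in K$ with $|\eta_j|^2=\rho_j$, such that every $\eta_j/\eta_0$ lies in the ring $R$ of integral linear combinations of elements of $K$ of modulus one.
\end{lem}

\noindent\textit{Proof.} Let $P$ be the product of the numerators and denominators of the $\rho_j$. By Dirichlet's theorem there is a prime $q\equiv-1\pmod{8P}$. Set $K=\Q(\sqrt{-q})$. For each prime $p$ dividing $2P$, the number $-q$ is a square in $\Q_p$, and $p$ splits in $K$.

The Hilbert symbol $(\rho_j,-q)$ is therefore trivial at these primes. It is trivial at the real place, since $\rho_j>0$. It is trivial at the primes not dividing $2Pq$, where both entries are units. By the product formula it is trivial at $q$ as well. The Hasse--Minkowski theorem then shows that $\rho_j$ is the norm of some $\eta_j\in K$ (see \cite[Chapters III and IV]{se}).

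Let $p$ be any prime that splits in $K$. Choose $y\in K^*$ with different valuations at the two primes over $p$, and put $u=y/\overline y$. Then $u+u^{-1}$ lies in $R\cap\Q$ and has $p$ in its denominator. Thus $1/p\in R$.

Taking $y=1+\sqrt{-q}$ instead, we get $(1+q)u=1-q+2\sqrt{-q}\in R$. Since $2$ splits, $R$ contains the ring of integers of $K$. Consequently $R$ contains every element which is integral at all primes lying over non-split rational primes. The element $\eta_j/\eta_0$ is of this kind, because its norm involves only split primes. \qed

\bigskip

\noindent\textit{Proof of Theorem \ref{thm:stable}.} Rescale so that the scalar product is rational on $\Lambda^*$, and let $\epsilon_1,\ldots,\epsilon_n$ be a basis of $\Lambda^*$. With $\xi_\sigma$ as in Lemma \ref{lem:character}, define a symmetric probability measure $w_0$ by
$$k_{w_0}(x)=\prod_{\sigma\neq1}\left|\frac1h\sum_{l=0}^{h-1}e^{il\,\xi_\sigma\cdot x}\right|^4\cdot\prod_{j=1}^n\left|\frac1{2h}\sum_{l=0}^{2h-1}e^{il\,\epsilon_j\cdot x}\right|^2.$$
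At a point $x-\gamma_\sigma(x)$, the character associated to $\xi_\sigma$ takes the value $e^{-i\xi_\sigma\cdot b_\sigma}$. This is a nontrivial $h$-th root of unity, so $k_{w_0}$ vanishes to fourth order at every point of $Z$. Moreover, the support of $w_0$ contains the box
$$B=\left\{\textstyle\sum_jl_j\epsilon_j\,:\,l_j\in\Z,\ 0\le l_j<2h\right\}.$$

We next adjust the second moment. The convex hull of the tensors $v\otimes v$ with $|v|^2<n+1$ consists of the positive semidefinite tensors of trace less than $n+1$. It has $I$ as an interior point. By density, there is a finite symmetric set $S\subset\Q\Lambda^*$ of such vectors, containing $0$, for which $I$ is interior to the convex hull of $\{v\otimes v:v\in S\}$.

Let $r$ be a large integer with $rS\subset\Lambda^*$. There is then a symmetric probability measure $w_1$ on $rS$ with
$$w_1(0)>0,\qquad Q(w_1)=r^2I-Q(w_0).$$
Put $w=w_0*w_1$. Then $Q(w)=r^2I$, the support of $w$ contains $B$, and $k_w=k_{w_0}k_{w_1}$ vanishes to fourth order on $Z$. If $r$ is large enough, the rational numbers
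$$\rho_\xi=(n+2)r^2-|\xi|^2\qquad(\xi\in\mathrm{supp}\,w)$$
are all positive. Their mean with respect to $w$ is $2r^2$.

Apply Lemma \ref{lem:field} to these numbers, with $\xi=0$ as the distinguished index, to obtain $K$ and the $\eta_\xi$. The elements of $K$ of modulus one are dense in the unit circle. Choose three of them, $u_1,u_2,u_3$, so that $0$ is interior to the triangle with vertices $u_1^2,u_2^2,u_3^2$. For $\xi\neq0$, let $U_\xi=\{\pm u_1,\pm u_2,\pm u_3\}$.

Since $u_l\eta_\xi/\eta_0\in R$, we can choose a finite symmetric set $U_0\subset K$ of elements of modulus one, containing the $u_l$, such that the additive group generated by $U_0\eta_0$ contains every $u_l\eta_\xi$. This group is a lattice in $\C=\R^2$. Let $T'$ be the flat torus having it as dual lattice.

By the choice of the $u_l$, each $U_\xi$, including $U_0$, carries a symmetric probability measure $\nu_\xi$ of full support with $\int u^2\,d\nu_\xi=0$. Under $\nu_\xi$, the vector $u\eta_\xi\in\R^2$ has mean zero and second moment $\frac12\rho_\xi I_2$. Define
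$$\widetilde w(\xi,u\eta_\xi)=w(\xi)\,\nu_\xi(u).$$
This measure is supported on the sphere of squared radius $(n+2)r^2$, and $Q(\widetilde w)=r^2I_{n+2}$.

The set of displacements of $M\times T'$ is $Z\times\{0\}$. At $(x,0)$, the Hessian of $k_{\widetilde w}$ is block diagonal, with blocks
$$(\Hess\,k_w)_x\qquad\text{and}\qquad-\tfrac12\left((n+2)r^2k_w(x)+\Delta k_w(x)\right)I_2.$$
Both vanish for $x\in Z$. Proposition \ref{prop:descent} therefore gives a minimal isometric immersion $F$ of $M\times T'$.

It remains to show that $F$ is injective. Suppose $F(x,z)=F(x',z')$. By (\ref{eqn:descent}), the components with $\xi=0$ are nonzero multiples of the characters $e^{i(u\eta_0)\cdot z}$, $u\in U_0$. These generate the character group of $T'$, so $z=z'$.

The remaining components then show that the signed measure
$$\sum_{\sigma\in H}\left(\delta_{\gamma_\sigma(x)}-\delta_{\gamma_\sigma(x')}\right)$$
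annihilates $e^{i\xi\cdot y}$ for all $\xi\in B$. Thus it annihilates every polynomial of degree less than $2h$ in the coordinates $e^{i\epsilon_j\cdot y}$ of $T$. It has at most $2h$ atoms, and such polynomials interpolate arbitrary values at $2h$ points. Hence the measure is zero, and $x$ and $x'$ define the same point of $M$. \qed

\section{The three-dimensional classification.}

\noindent\textit{Proof of Theorem \ref{thm:three}.} The stated conditions are sufficient by Theorem \ref{thm:involution} ii). Conversely, suppose that $n=3$, that $H\neq\{1\}$, and that $M$ is immersible.

A nontrivial rotation preserving a lattice in $\R^3$ has order $2$, $3$, $4$ or $6$, and so has a power of order two or three. A rotation of order two fixes only a line, and is excluded by Theorem \ref{thm:involution} i). A rotation of order three is excluded by Proposition \ref{prop:orderthree}. Hence $H\cap\mathrm{SO}(3)$ is trivial, and $H=\{1,\sigma\}$. By Theorem \ref{thm:involution} i) again, $\sigma$ is a balanced reflection.

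It remains to prove rationality. Both $V_+$ and $V_-$ are rational subspaces with respect to $\Lambda^*$, and $\xi_\pm\in\frac12\Lambda^*$ for $\xi\in\Lambda^*$.

Consider the chords of $2\tau$ in Proposition \ref{prop:extremal}. Their weights are nonzero, and their midpoints are the $\xi_+$ with $\xi\in\Xi_\tau$. There are at least two midpoints and they have the same length, so none is zero. By Lemma \ref{lem:lines}, they span at least four different lines in the plane $V_+$.

A binary quadratic form is determined by its values at three pairwise non-proportional vectors. The squared length takes one value at three such rational vectors, so its restriction to $V_+$ is a multiple of a rational form. The same holds trivially on the line $V_-$. We may therefore write
$$|\xi|^2=c_+\,q_+(\xi_+)+c_-\,q_-(\xi_-),$$
with $c_\pm>0$ and $q_\pm$ positive definite rational quadratic forms. We must show that $c_+/c_-\in\Q$.

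If $|\xi_-|\neq|\xi'_-|$ for some $\xi,\xi'\in\Xi$, then $|\xi|=|\xi'|$ gives
$$c_+\big(q_+(\xi_+)-q_+(\xi'_+)\big)=c_-\big(q_-(\xi'_-)-q_-(\xi_-)\big)\neq0,$$
and we are done. Otherwise $|\xi_-|$ and $|\xi_+|$ are constant on $\Xi$. Taking the traces over $V_+$ and $V_-$ in Lemma \ref{lem:chords} i), we find $|\xi_+|^2=2|\xi_-|^2\neq0$ on $\Xi$. Again $c_+/c_-$ is rational. \qed

\bigskip

\noindent\textit{Proof of Corollary \ref{cor:three}.} The first Betti number is the dimension of the subspace fixed by $H$. So $b_1\ge2$ exactly when $H$ is trivial or generated by one reflection. This happens for the torus and for two of the four non-orientable types \cite[\S 3.5]{wo}. The torus carries the Clifford metric, and the other two are covered by Corollary \ref{cor:involution}. Theorem \ref{thm:three} excludes the remaining seven. \qed

\end{document}
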